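\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}

\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
\def\cH{\mathscr{H}}
\def\cM{\mathscr{M}}
\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}
\def\cX{\mathscr{X}}
\def\Db{\cD^{\mathrm{b}}}
\def\Dfd{\cD^{\mathrm{fd}}}
\def\Dsg{\cD_{\mathrm{sg}}}
\def\add{\operatorname{add}}
\def\CM{\operatorname{CM}}
\def\sCM{\operatorname{\underline{CM}}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\injdim{\operatorname{inj.dim}}
\def\mod{\operatorname{mod}}
\def\per{\operatorname{per}}
\def\REnd{\operatorname{REnd}}
\def\RHom{\operatorname{RHom}}
\def\thick{\operatorname{thick}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
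\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Simple minded systems and Gorenstein algebras]{Simple minded systems are simple modules over finite dimensional Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w \geqslant 2$. A $w$-simple minded system $\cS$ in a triangulated category $\cC$ resembles a set of simple modules: J\o rgensen showed that its extension closure $\langle \cS \rangle$ is abelian and can be tilted. For algebraic $\cC$ over an algebraically closed field of characteristic zero, Fushimi realised $\cS$ as the simple modules over a dg algebra.

\medskip\noindent
We prove that an ordinary algebra suffices. Such a category $\cC$ is the stable category of Cohen--Macaulay modules over a finite dimensional Gorenstein algebra $\Lambda$, the objects of $\cS$ are simple $\Lambda$-modules, and $\langle \cS \rangle$ is a Serre subcategory of $\mod \Lambda$. In the Calabi--Yau case, each simple minded tilt comes from a derived equivalence of ordinary algebras.

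\medskip\noindent
The underlying result holds over any field: every proper connective dg algebra has the same singularity category as an ordinary finite dimensional algebra, which is Gorenstein if and only if the dg algebra is.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Lambda$ be a self-injective algebra without semisimple blocks. Its simple modules are orthogonal in the stable module category and generate it under extensions. Koenig and Liu \cite{KL} abstracted this into the notion of a simple minded system. Its higher version, the $w$-simple minded system, plays the role of a cluster tilting object in $(-w)$-Calabi--Yau categories, see \cite{CSP}.

For $w \geqslant 2$, J\o rgensen \cite{J} proved that the extension closure of a $w$-simple minded system is a module category and has a tilting theory, although it is usually not the heart of a $t$-structure. It is natural to look for an algebra which accounts for this and also recovers the ambient category. The known answer uses dg algebras. Jin \cite{Jin} showed that the simple modules over a $w$-self-injective dg algebra form a $w$-simple minded system in its singularity category, and Fushimi \cite{F} proved the converse for algebraic triangulated categories. These dg algebras have non-zero cohomology in degree $1-w$, so they are never ordinary algebras.

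This paper shows that the negative degrees can be traded for $w-1$ extra simple modules. As a result, the theory takes place in the module category of a finite dimensional Gorenstein algebra. The $t$-structure which is absent from the ambient category is the standard one of $\Db(\mod\Lambda)$.

We do not settle the questions of \cite{KL} on whether all simple minded systems in a category have the same size, or whether weak generation implies generation.

\subsection{Setup and key definitions}

\begin{Setup}
\label{set:blanket}
We fix a field $k$ and write $(-)^*$ for the $k$-dual. Modules are right modules and gradings are cohomological. The letter $\cC$ denotes a $\Hom$-finite $k$-linear triangulated category with split idempotents and suspension $\Sigma$. We abbreviate $\Hom(M,\Sigma^i N)$ to $\Hom^i(M,N)$.
\end{Setup}

\begin{Definition}[Simple minded systems, see {\cite[sec.\ 0.1]{J}}]
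A finite set $\cS = \{ s_1,\ldots,s_e \}$ of objects of $\cC$ is a {\em $w$-simple minded system} if it has the following properties.
\begin{enumerate}
\item Each $\End(s_i)$ is a skew field, and $\Hom(s_i,s_j) = 0$ for $i \neq j$.
\item $\Hom^{\ell}(s_i,s_j) = 0$ for all $i,j$ when $-w < \ell < 0$.
\item $\cC = \langle \cS \rangle * \Sigma^{-1}\langle \cS \rangle * \cdots * \Sigma^{1-w}\langle \cS \rangle$.
\end{enumerate}
Here $\langle - \rangle$ is extension closure, and $\cX * \cX'$ consists of the middle terms of triangles with first term in $\cX$ and third term in $\cX'$.
\end{Definition}

\begin{Definition}[Amplitude and singularity categories]
Let $A$ be a dg algebra with derived category $\cD(A)$. We write $\per A = \thick(A)$, and $\Dfd(A)$ for the dg modules with finite dimensional total cohomology.

We say that $A$ has {\em amplitude at most $m$} if $H^*A$ is non-zero, finite dimensional, and concentrated in degrees $-m,\ldots,0$. In this case its {\em singularity category} is $\Dsg(A) = \Dfd(A)/\per A$, and $A$ is {\em Gorenstein} if $\thick(A^*) = \per A$.
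\end{Definition}

The non-zero proper connective dg algebras are those which have amplitude at most $m$ for some $m$. An ordinary algebra $\Lambda$ is Gorenstein precisely when its left and right self-injective dimensions are finite. Its {\em Cohen--Macaulay modules} are then the $M \in \mod\Lambda$ with $\Ext^{>0}_\Lambda(M,\Lambda) = 0$. They form a Frobenius category $\CM\Lambda$ with stable category $\sCM\Lambda$.

\subsection{Simple minded systems as simple modules}

Our first main result follows from Theorem \ref{thm:sms} and Remark \ref{rmk:A}.

\begin{ThmIntro}
\label{thm:A}
Let $k$ be algebraically closed of characteristic zero and let $\cC$ be algebraic. Let $\cS$ be a $w$-simple minded system in $\cC$ with $e \geqslant 1$ elements, where $w \geqslant 2$. There are a finite dimensional Gorenstein algebra $\Lambda$ and a triangle equivalence $\cC \simeq \sCM\Lambda$ with the following properties.
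\begin{enumerate}
\item $\Lambda$ has $e+w-1$ simple modules and self-injective dimension at most $w-1$.
\item The objects of $\cS$ correspond to simple $\Lambda$-modules which are Cohen--Macaulay.
\item Let $\cM$ be the Serre subcategory of $\mod\Lambda$ generated by these modules. The functor $\cM \to \sCM\Lambda \simeq \cC$ is fully faithful with essential image $\langle \cS \rangle$.
\end{enumerate}
\end{ThmIntro}

In particular, $\cC$ is the stable category of a $\Hom$-finite Frobenius category with only finitely many indecomposable projective objects. The assumptions on $k$ serve only to apply \cite{F}. For Jin's categories, the result holds over any field.

\subsection{Simple minded tilting as derived equivalence}

If $\cC$ is $(-w)$-Calabi--Yau and $\cS' \subseteq \cS$, then the left tilt $L_{\cS'}(\cS)$ is another $w$-simple minded system, see Theorem \ref{thm:J}. Our second main result follows from Theorem \ref{thm:tilt} and Remark \ref{rmk:A}.

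\begin{ThmIntro}
\label{thm:B}
In the situation of Theorem \ref{thm:A}, assume that $\cC$ is $(-w)$-Calabi--Yau and let $\cS' \subseteq \cS$. There are finite dimensional Gorenstein algebras $\Lambda_1$ and $\Lambda_2$, each with $e+w$ simple modules, and a triangle equivalence $\Db(\mod\Lambda_1) \simeq \Db(\mod\Lambda_2)$ with the following property.

The two singularity categories, identified by this equivalence, are equivalent to $\cC$ in such a way that $\cS$ consists of simple $\Lambda_1$-modules and $L_{\cS'}(\cS)$ consists of simple $\Lambda_2$-modules.
\end{ThmIntro}

\subsection{From dg algebras to ordinary algebras}

Both results rest on the following, which is part of Theorem \ref{thm:main}. The field is arbitrary, and no formality or smoothness is assumed.

\begin{ThmIntro}
\label{thm:C}
Let $A$ be a dg algebra of amplitude at most $m$ such that $H^0A$ has $n$ simple modules. There are a finite dimensional algebra $\Lambda$ with $n+m$ simple modules and a fully faithful triangle functor $\Dfd(A) \to \Db(\mod\Lambda)$ which induces an equivalence
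\[
  \Dsg(A) \simeq \Dsg(\Lambda).
\]
The algebra $\Lambda$ is Gorenstein if and only if $A$ is.
\end{ThmIntro}

The proof is elementary. We adjoin an exceptional object to $\per A$ and perform one silting mutation in the sense of \cite{AI}. This lowers the amplitude by one, so $m$ repetitions give an ordinary algebra. It is well known that adjoining an exceptional object leaves the singularity category unchanged, see \cite{C} for rings and \cite{JYZ} for dg algebras. The new observation is the effect of the mutation on the amplitude.

Kalck and Yang \cite{KY} pass in the opposite direction, from an algebra with an idempotent to a connective dg algebra. Raedschelders and Stevenson \cite{RS} replace proper connective dg algebras by finite dimensional ones, which still have negative degrees.

Theorem \ref{thm:C} also applies to positive cluster categories. For an algebra $\Gamma$ of finite global dimension with Serre functor $\nu$, let $\cC_c(\Gamma)$ be the triangulated hull of the orbit category $\Db(\mod\Gamma)/\nu\Sigma^{-c}$. The following is a case of Theorem \ref{thm:orbit}, see Remark \ref{rmk:D}.

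\begin{ThmIntro}
\label{thm:D}
Let $\Gamma$ be a finite dimensional algebra of finite global dimension with $n \geqslant 1$ simple modules. If $c \leqslant -1$ or $c > \operatorname{gl.dim}\Gamma$, then $\cC_c(\Gamma) \simeq \sCM\Lambda$ for a finite dimensional Gorenstein algebra $\Lambda$ with $n+|c|-1$ simple modules.
\end{ThmIntro}

This includes the cluster categories of all acyclic quivers for $c \leqslant -1$ and $c \geqslant 2$. Models of this kind were known in special cases: see \cite{HJ} for certain higher cluster categories of Dynkin type, \cite{BIRS} for acyclic quivers with $c=2$, and \cite{H} for further cases.

\subsection{Structure of the paper}

Section \ref{sec:background} states the results we quote. Section \ref{sec:glue} adjoins the exceptional object. Section \ref{sec:mutate} carries out the mutation and proves Theorem \ref{thm:C}. Sections \ref{sec:sms}, \ref{sec:tilt}, and \ref{sec:orbit} prove Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:D}. Section \ref{sec:examples} gives examples.

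\section{Background}
\label{sec:background}

This section recalls standard facts and the published theorems used below.

\begin{Remark}[The standard heart]
\label{rmk:heart}
Let $A$ have amplitude at most $m$. Cohomological truncation defines a bounded $t$-structure on $\Dfd(A)$. The functor $H^0$ identifies its heart with $\mod H^0A$, see \cite[sec.\ 2]{KY}, and we use this identification throughout. Set
\[
  \injdim A = \sup\{\, i \mid \Hom^i(M,A) \neq 0 \mbox{ for some } M \in \mod H^0A \,\}.
\]
If $m=0$, the quasi-isomorphisms $A \leftarrow \tau^{\leqslant 0}A \to H^0A$ identify $\cD(A)$ with the derived category of the ordinary algebra $H^0A$. Then $\injdim A$ is the usual self-injective dimension.
\end{Remark}

\begin{Remark}[Derived Morita theory, see \cite{K1}]
\label{rmk:Morita}
Let $B$ be a dg algebra with finite dimensional cohomology, and let $G$ satisfy $\thick(G) = \per B$. Set $B' = \REnd_B(G)$. Then $\Phi = \RHom_B(G,-)$ is a triangle equivalence $\cD(B) \to \cD(B')$ with
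\[
  \Phi G \cong B', \qquad H^i(\Phi M) \cong \Hom^i(G,M).
\]
It restricts to equivalences of the subcategories $\per$ and $\Dfd$. It also takes $\thick(B^*)$ onto $\thick(B'^*)$, because $\thick(B^*)$ is generated by the objects representing the functors $\Hom(Q,-)^*$ for $Q \in \per B$.
\end{Remark}

\begin{Theorem}[Buchweitz \cite{B}]
\label{thm:Buchweitz}
If $\Lambda$ is a finite dimensional Gorenstein algebra, then the natural functor $\sCM\Lambda \to \Dsg(\Lambda)$ is a triangle equivalence. For $M,N \in \CM\Lambda$ and $i \geqslant 1$, it identifies $\Ext^i_\Lambda(M,N)$ with $\Hom^i(M,N)$ in $\Dsg(\Lambda)$.
\end{Theorem}

\begin{Definition}[See \cite{Jin}]
A dg algebra $A$ of amplitude at most $w-1$ is {\em $w$-self-injective} if $\add A = \add \Sigma^{w-1}A^*$ in $\cD(A)$.
\end{Definition}

Such an $A$ is Gorenstein. Since $\Hom^i(M,A^*) \cong (H^{-i}M)^*$, it satisfies
\begin{equation}
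\label{equ:selfinj}
  \Hom^i(M,A) = 0 \quad\mbox{for $M \in \mod H^0A$ and $i \neq 1-w$.}
\end{equation}

\begin{Theorem}[Fushimi {\cite[thm.\ A and sec.\ 3]{F}}]
\label{thm:Fushimi}
Under the assumptions of Theorem \ref{thm:A}, there are a $w$-self-injective dg algebra $A$ and a triangle equivalence $\cC \simeq \Dsg(A)$ which takes $\cS$ to the set of simple $H^0A$-modules.
\end{Theorem}

In \cite{F}, a positive dg algebra is extracted from $\REnd(s_1 \oplus \cdots \oplus s_e)$, and $A$ is its Koszul dual. This gives $\cC \simeq \Dsg(A^{\mathrm{op}})^{\mathrm{op}}$, with $\cS$ corresponding to the simple modules. Applying $(-)^*$ gives the form stated here.

\begin{Theorem}[J\o rgensen {\cite[thms.\ A and C]{J}}]
\label{thm:J}
Let $w \geqslant 2$, let $\cC$ be $(-w)$-Calabi--Yau, and let $\cS'$ be a subset of a $w$-simple minded system $\cS$. Set $\cT = \langle \cS' \rangle$ and $\cF = \{\, x \in \langle \cS \rangle \mid \Hom(\cT,x) = 0 \,\}$. The left tilt $L_{\cS'}(\cS)$ is a $w$-simple minded system with the following properties.
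\begin{enumerate}
\item $\langle L_{\cS'}(\cS) \rangle$ is abelian, its simple objects are those of $L_{\cS'}(\cS)$, and its short exact sequences are the triangles of $\cC$ whose first three terms lie in it.
\item $(\cF,\Sigma^{-1}\cT)$ is a torsion pair in $\langle L_{\cS'}(\cS) \rangle$.
\end{enumerate}
\end{Theorem}

\begin{Remark}[Two-term silting complexes, see \cite{AIR} and \cite{HKM}]
\label{rmk:silting}
Let $\Lambda$ be a finite dimensional algebra and $\cT$ a functorially finite torsion class in $\mod\Lambda$, with torsion free class $\cF_\Lambda$. There is a complex $U$ of finitely generated projective modules in degrees $-1$ and $0$ such that $\thick(U) = \per\Lambda$, $\Hom^{>0}(U,U) = 0$, and
\[
  \{\, M \in \Db(\mod\Lambda) \mid \Hom^i(U,M) = 0 \mbox{ for } i \neq 0 \,\} = \Sigma\cF_\Lambda * \cT.
\]
This applies to every Serre subcategory $\cT$, since such a subcategory is the module category of a quotient of $\Lambda$.
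\end{Remark}

\begin{Theorem}[Keller {\cite[sec.\ 7]{K2}}]
\label{thm:Keller}
Let $\Gamma$ be a finite dimensional algebra of finite global dimension, and let $Y$ be a bimodule complex such that $F = - \otimes^{\mathrm L}_\Gamma Y$ is an autoequivalence of $\Db(\mod\Gamma)$. Assume that, for all objects $M$ and $N$, we have $\Hom(M,F^jN) = 0$ for almost all $j$. Let $A = \Gamma \oplus \Sigma^{-1}Y$ be the trivial extension. Then the triangulated hull of $\Db(\mod\Gamma)/F$ is equivalent to $\thick_A(\Gamma)/\per A$.
\end{Theorem}

\section{Adjoining an exceptional object}
\label{sec:glue}

This section enlarges a dg algebra by one idempotent and checks that its singularity category and the Gorenstein property are unchanged.

\begin{Setup}
\label{set:glue}
In this section $A$ is a dg algebra of amplitude at most $m$. We set
\[
  B = \begin{pmatrix} A & 0 \\ A & k \end{pmatrix}, \qquad
  x = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \qquad
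  y = \begin{pmatrix} 0 & 0 \\ 0 & 1 \end{pmatrix}, \qquad
  E = yB.
\]
Let $\iota : \cD(A) \to \cD(B)$ be restriction along the projection $B \to A$, and let $\rho : \cD(B) \to \cD(A)$ be given by $\rho M = Mx$.
\end{Setup}

We have $\iota A = xB$ and $\rho E = A$. Left multiplication by $\left(\begin{smallmatrix} 0 & 0 \\ 1 & 0 \end{smallmatrix}\right)$ gives a triangle
\begin{equation}
\label{equ:Z}
  \iota A \xrightarrow{\;g\;} E \longrightarrow Z \longrightarrow \Sigma\iota A,
\end{equation}
in which $Z \cong (By)^*$ is one dimensional, $\rho Z = 0$, and $\rho g$ is the identity of $A$.

Since $xBy = 0$, the subspace $Mx$ is a dg submodule of each dg $B$-module $M$. Hence there is a natural triangle
\begin{equation}
\label{equ:glue}
  \iota\rho M \longrightarrow M \longrightarrow My \otimes_k Z \longrightarrow \Sigma\iota\rho M.
\end{equation}
Note that $H^i(My) = \Hom^i(E,M)$.

\begin{Lemma}
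\label{lem:adjoint}
The following hold.
\begin{enumerate}
\item $\iota$ is fully faithful and left adjoint to $\rho$. Its essential image consists of the $M$ with $\Hom^*(E,M) = 0$.
\item $\End(E) = k$ and $\Hom^i(E,E) = 0$ for $i \neq 0$.
\item For $W \in \cD(A)$, the map $\Hom^i(W,A) \to \Hom^i(\iota W,E)$ given by $b \mapsto \Sigma^i g \circ \iota b$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): We have $\iota = - \otimes_A xB$ and $\rho = \Hom_B(xB,-)$, where $xB$ is free as a left $A$-module and a summand of $B$ as a right $B$-module. So $\iota$ is left adjoint to $\rho$ on derived categories. It is fully faithful because $\rho\iota = \mathrm{id}$. The description of the image follows from \eqref{equ:glue}.

(ii): This holds because $yBy = k$.

(iii): The map is the adjunction isomorphism, because $\rho g$ is the identity.
\end{proof}

\begin{Lemma}
\label{lem:singular}
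The functor $\iota$ induces an equivalence $\Dsg(A) \simeq \Dfd(B)/\per B$. Moreover, $\thick(A^*) = \per A$ if and only if $\thick(B^*) = \per B$.
\end{Lemma}

\begin{proof}
For a thick subcategory $\cX \subseteq \Dfd(A)$, set
\[
  \cX^+ = \{\, M \in \Dfd(B) \mid \rho M \in \cX \,\}.
\]
The triangle \eqref{equ:glue} shows $\cX^+ = \thick(\iota\cX,Z)$, and $\rho\iota = \mathrm{id}$ shows that $\cX^+$ determines $\cX$. We claim
\begin{equation}
\label{equ:plus}
  \per B = (\per A)^+, \qquad \thick(B^*) = \thick(A^*)^+.
\end{equation}
For the first equality, $\rho B = A \oplus A$ gives $\subseteq$. The opposite inclusion holds because $\iota A$ and $Z$ are perfect by \eqref{equ:Z}.

For the second equality, $\rho(B^*) = (xB)^* = A^*$ gives $\subseteq$. Conversely, $Z$ is a summand of $B^*$, so \eqref{equ:glue} with $M = B^*$ shows that $\iota(A^*)$ is also in $\thick(B^*)$.

The last statement of the lemma follows from \eqref{equ:plus}. Equation \eqref{equ:plus} also shows that $\iota$ and $\rho$ descend to the two quotient categories. There they are quasi-inverse, since $\rho\iota = \mathrm{id}$ and the cone of $\iota\rho M \to M$ lies in $\thick(Z) \subseteq \per B$.
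\end{proof}

\section{Lowering the amplitude}
\label{sec:mutate}

This section proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:C}. We mutate a general object $W$. The case $W=A$ suffices here, and another case is used in Section \ref{sec:tilt}.

\begin{Setup}
\label{set:mutate}
We keep Setup \ref{set:glue} and assume $m \geqslant 1$. Fix $W \in \per A$ and a basis $b_1,\ldots,b_r$ of $\Hom(W,A)$ such that the following hold.
\begin{enumerate}
\item $\thick(W) = \per A$.
\item $\Hom^i(W,W)$ and $\Hom^i(W,A)$ vanish unless $-m \leqslant i \leqslant 0$.
\item The map $\Hom^{-m}(W,W) \to \Hom^{-m}(W,A)^r$ given by composition with $b_1,\ldots,b_r$ is injective.
\end{enumerate}
Let $\varphi : \iota W \to E^r$ have components $g \circ \iota b_j$, and complete it to a triangle
\begin{equation}
\label{equ:T}
  T \xrightarrow{\;\pi\;} \iota W \xrightarrow{\;\varphi\;} E^r \longrightarrow \Sigma T.
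\end{equation}
Set
\[
  P = \Sigma^{-1}E, \qquad G_W = T \oplus P, \qquad A_W = \REnd_B(G_W).
\]
\end{Setup}

\begin{Remark}
\label{rmk:W=A}
The conditions hold for $W = A$, where we always choose $b_1 = \mathrm{id}_A$. In general, $\thick(G_W) = \thick(\iota W,E) = \per B$. So Remark \ref{rmk:Morita} gives an equivalence $\Phi_W : \cD(B) \to \cD(A_W)$.
\end{Remark}

\begin{Lemma}
\label{lem:amplitude}
The dg algebra $A_W$ has amplitude at most $m-1$.
\end{Lemma}

\begin{proof}
We compute the four blocks of $\Hom^*(G_W,G_W)$. They are finite dimensional because $G_W$ is perfect and $H^*B$ is finite dimensional.

{\em From $P$ to $P$.} By Lemma \ref{lem:adjoint}(ii), this block is $k$ in degree $0$.

{\em From $P$ to $T$.} We have $\Hom^*(E,\iota W) = 0$, so \eqref{equ:T} gives
\[
  \Hom^i(P,T) = \Hom^{i+1}(E,T) \cong \Hom^i(E,E^r).
\]
This block is $k^r$ in degree $0$.

{\em From $T$ to $P$.} Apply $\Hom(-,E)$ to \eqref{equ:T}. The space $\Hom^*(E^r,E)$ is concentrated in degree $0$, and $\varphi$ maps it bijectively onto $\Hom(\iota W,E)$ by the choice of the $b_j$. Using Lemma \ref{lem:adjoint}(iii), composition with $\pi$ therefore gives
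\begin{equation}
\label{equ:TE}
  \Hom^i(T,E) \cong
  \begin{cases}
    \Hom^i(W,A) & \mbox{if $i < 0$,} \\
    0 & \mbox{if $i \geqslant 0$.}
  \end{cases}
\end{equation}
Hence $\Hom^i(T,P) = \Hom^{i-1}(T,E)$ vanishes unless $1-m \leqslant i \leqslant 0$.

{\em From $T$ to $T$.} Since $\Hom^*(E,\iota W) = 0$, composition with $\pi$ gives an isomorphism $\Hom^i(W,W) \cong \Hom^i(T,\iota W)$. Applying $\Hom(T,-)$ to \eqref{equ:T} thus gives an exact sequence
\begin{equation}
\label{equ:TT}
  \Hom^{i-1}(T,E)^r \to \Hom^i(T,T) \to \Hom^i(W,W) \xrightarrow{\;\beta_i\;} \Hom^i(T,E)^r.
\end{equation}
For $i<0$, the isomorphism \eqref{equ:TE} identifies $\beta_i$ with composition with $b_1,\ldots,b_r$.

If $i > 0$ or $i < -m$, then the first and third terms of \eqref{equ:TT} are zero. If $i = -m$, then the first term is zero and $\beta_i$ is injective by Setup \ref{set:mutate}(iii). So $\Hom^i(T,T)$ vanishes unless $1-m \leqslant i \leqslant 0$.
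\end{proof}

\begin{Lemma}
\label{lem:step}
The functor $J_W = \Phi_W \circ \iota : \cD(A) \to \cD(A_W)$ is fully faithful and has the following properties.
\begin{enumerate}
\item $H^i(J_WM) \cong \Hom^i(W,M)$ as vector spaces.
\item $J_W$ identifies
\[
  \cH_W = \{\, M \in \Dfd(A) \mid \Hom^i(W,M) = 0 \mbox{ for } i \neq 0 \,\}
\]
with a Serre subcategory of $\mod H^0A_W$ which contains all simple modules but one.
\item $J_W$ induces an equivalence $\Dsg(A) \simeq \Dsg(A_W)$, and $A_W$ is Gorenstein if and only if $A$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
Full faithfulness follows from Lemma \ref{lem:adjoint}(i).

(i): Since $\Hom^*(E,\iota M) = 0$, we have
\[
  \Hom^i(G_W,\iota M) = \Hom^i(T,\iota M) \cong \Hom^i(\iota W,\iota M) \cong \Hom^i(W,M).
\]

(ii): Let $f \in H^0A_W = \End(G_W)$ be the idempotent belonging to $P$. For $N \in \cD(B)$ we have $H^i(\Phi_WN)f \cong \Hom^i(P,N)$. By Lemma \ref{lem:adjoint}(i), the essential image of $J_W$ consists of the objects whose cohomology is annihilated by $f$.

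Together with part (i) and Setup \ref{set:mutate}(i), this shows that $J_W$ identifies $\cH_W$ with the modules in $\mod H^0A_W$ annihilated by $f$. These form a Serre subcategory. It omits exactly one simple module because $f(H^0A_W)f = \End(P) = k$.

(iii): Combine Lemma \ref{lem:singular} with Remark \ref{rmk:Morita}.
\end{proof}

\begin{Lemma}
\label{lem:injdim}
Let $W = A$, and write $A' = A_W$ and $G = G_W$.
\begin{enumerate}
\item The right adjoint $R_W = \rho \circ \Phi_W^{-1}$ of $J_W$ satisfies $R_WA' \cong \Sigma^{-1}A^r$.
\item $\injdim A' \leqslant 1 + \max\{ \injdim A,0 \}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): The morphism $\rho\varphi : A \to A^r$ has first component $b_1 = \mathrm{id}_A$, so it is a split monomorphism. Hence $\rho T \cong \Sigma^{-1}A^{r-1}$. Since $\rho P = \Sigma^{-1}A$, we get
\begin{equation}
\label{equ:rhoG}
  R_WA' \cong \rho G \cong \Sigma^{-1}A^r.
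\end{equation}

(ii): Set $d = \max\{ \injdim A,0 \}$, which we may assume finite. Let $M \in \Dfd(B)$ satisfy $\Hom^i(G,M) = 0$ for $i \neq 0$. We must show that $\Hom^i(M,G) = 0$ for $i > d+1$.

The space $H^i(My) = \Hom^{i-1}(P,M)$ vanishes for $i \neq 1$. Applying $\Hom(-,M)$ to \eqref{equ:T} then shows that $H^i(\rho M) = \Hom^i(\iota A,M)$ vanishes for $i \neq 0,1$. So \eqref{equ:glue} is a triangle
\[
  \iota\rho M \longrightarrow M \longrightarrow (\Sigma^{-1}Z)^p \longrightarrow \Sigma\iota\rho M
\]
for some $p \geqslant 0$. We treat its first and third terms separately.

By adjunction and \eqref{equ:rhoG}, we have $\Hom^i(\iota\rho M,G) \cong \Hom^{i-1}(\rho M,A)^r$. This is zero for $i > d+1$, because $\rho M$ is an extension of an object of $\mod H^0A$ and an object of $\Sigma^{-1}\mod H^0A$.

The triangle \eqref{equ:Z} gives an exact sequence
\[
  \Hom^i(\iota A,G) \to \Hom^i(\Sigma^{-1}Z,G) \to \Hom^{i+1}(E,G).
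\]
Its first term is $(H^{i-1}A)^r$ by \eqref{equ:rhoG}, which is zero for $i > 1$. Its last term is $\Hom^i(P,G)$, which is zero for $i \neq 0$ by the proof of Lemma \ref{lem:amplitude}. So the middle term is zero for $i > 1$, and the claim follows.
\end{proof}

\begin{Theorem}
\label{thm:main}
Let $A$ have amplitude at most $m$, where $m \geqslant 0$, and let $H^0A$ have $n$ simple modules. There are a finite dimensional algebra $\Lambda$ with $n+m$ simple modules and a fully faithful triangle functor $J : \cD(A) \to \cD(\Lambda)$ with the following properties.
\begin{enumerate}
\item $H^i(JM) \cong H^i(M)$ as vector spaces, and $J$ identifies $\mod H^0A$ with a Serre subcategory of $\mod\Lambda$.
\item $J$ induces a triangle equivalence $\Dsg(A) \simeq \Dsg(\Lambda)$.
\item $\Lambda$ is Gorenstein if and only if $A$ is.
\item $J$ has a right adjoint $R$ with $R\Lambda \cong \Sigma^{-m}A^t$ for some $t \geqslant 1$.
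\item $\injdim\Lambda \leqslant m + \max\{ \injdim A,0 \}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on $m$. For $m=0$, take $\Lambda = H^0A$, see Remark \ref{rmk:heart}.

For $m \geqslant 1$, take $W = A$ in Setup \ref{set:mutate}. Then $\cH_W = \mod H^0A$. By Lemmas \ref{lem:amplitude} and \ref{lem:step}(ii), the dg algebra $A' = A_W$ has amplitude at most $m-1$, and $H^0A'$ has $n+1$ simple modules. The inductive hypothesis gives $\Lambda$, $J'$, $R'$, and $t'$ for $A'$. The algebra $\Lambda$ has $(n+1)+(m-1)$ simple modules. Set $J = J' \circ J_W$ and $R = R_W \circ R'$.

Parts (i)--(iii) follow from Lemma \ref{lem:step}, since a Serre subcategory of a Serre subcategory is Serre. Lemma \ref{lem:injdim}(i) gives
\[
  R\Lambda \cong R_W(\Sigma^{1-m}A'^{\,t'}) \cong \Sigma^{-m}A^{rt'},
\]
which is part (iv). Part (v) follows from Lemma \ref{lem:injdim}(ii).
\end{proof}

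\begin{Remark}
Equation \eqref{equ:plus} shows that each of the two inclusions between $\thick(A^*)$ and $\per A$ is separately equivalent to the corresponding inclusion for $\Lambda$. So the Gorenstein symmetry problem is the same for proper connective dg algebras as for ordinary algebras. Theorem \ref{thm:main}(ii) also shows that $\Dfd(A) = \per A$ if and only if $\Lambda$ has finite global dimension.
\end{Remark}

\section{Simple minded systems as simple modules}
\label{sec:sms}

This section specialises Theorem \ref{thm:main} to $w$-self-injective dg algebras and deduces Theorem \ref{thm:A}.

\begin{Setup}
\label{set:sms}
In this section $w \geqslant 2$ and $A$ is a $w$-self-injective dg algebra such that $H^0A$ has $e$ simple modules. We let $\cS$ be the set of images of these modules in $\cC = \Dsg(A)$.

Apply Theorem \ref{thm:main} with $m = w-1$ to obtain $\Lambda$, $J$, and $R$. Let $\cM = J(\mod H^0A)$, a Serre subcategory of $\mod\Lambda$. We use $J$ to identify $\cC$ with $\Dsg(\Lambda)$.
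\end{Setup}

\begin{Theorem}
\label{thm:sms}
The following hold.
\begin{enumerate}
\item $\Lambda$ is Gorenstein of self-injective dimension at most $w-1$, it has $e+w-1$ simple modules, and $\cC \simeq \sCM\Lambda$.
\item $\cM \subseteq \CM\Lambda$, and $\cS$ is the image of the set of simple modules in $\cM$.
\item The functor $\cM \to \cC$ is fully faithful with essential image $\langle \cS \rangle$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i): The dg algebra $A$ is Gorenstein, and $\injdim A \leqslant 0$ by \eqref{equ:selfinj}. Apply Theorems \ref{thm:main} and \ref{thm:Buchweitz}.

(ii): For $M \in \mod H^0A$, Theorem \ref{thm:main}(iv) gives
\[
  \Ext^i_\Lambda(JM,\Lambda) \cong \Hom^i(M,R\Lambda) \cong \Hom^{i+1-w}(M,A)^t.
\]
By \eqref{equ:selfinj}, this is zero for $i \neq 0$, so $JM$ is Cohen--Macaulay. The statement about $\cS$ follows from Theorem \ref{thm:main}(i).

(iii): By part (ii), the functor is the restriction of $\CM\Lambda \to \sCM\Lambda$, so it is full.

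To see that it is faithful, let $M,N \in \mod H^0A$ and let $\alpha : JM \to JN$ factor through a free module $\Lambda^p$. By adjunction, each morphism $JM \to \Lambda^p$ factors through $JR(\Lambda^p)$. As $J$ is fully faithful, $\alpha$ is the image under $J$ of a composite
\[
  M \longrightarrow \Sigma^{1-w}A^{tp} \longrightarrow N.
\]
The second morphism is zero, since $\Hom(\Sigma^{1-w}A,N) = H^{w-1}(N) = 0$ for $w \geqslant 2$. Hence $\alpha = 0$.

Every module in $\cM$ is an iterated extension of simple modules in $\cM$, so its image lies in $\langle \cS \rangle$. Conversely, by Theorem \ref{thm:Buchweitz}, each extension in $\cC$ of two modules in $\cM$ comes from a short exact sequence in $\mod\Lambda$. Its middle term is in $\cM$. So the essential image is closed under extensions and equals $\langle \cS \rangle$.
\end{proof}

\begin{Remark}
\label{rmk:A}
By Theorem \ref{thm:Fushimi}, each pair $(\cC,\cS)$ in Theorem \ref{thm:A} arises from Setup \ref{set:sms}. So Theorem \ref{thm:sms} implies Theorem \ref{thm:A}. In the same way, Theorem \ref{thm:tilt} below implies Theorem \ref{thm:B}.
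\end{Remark}

\section{Simple minded tilting as derived equivalence}
\label{sec:tilt}

This section first turns a two-term silting complex into a tilting complex by adding one simple module. It then applies this to simple minded tilting.

\begin{Lemma}
\label{lem:two-term}
Let $\Lambda$ be a non-zero finite dimensional algebra, and let $\cT$, $\cF_\Lambda$, $U$ be as in Remark \ref{rmk:silting}. There are finite dimensional algebras $\Lambda_1$, $\Lambda_2$ and triangle functors
\[
  \Db(\mod\Lambda) \xrightarrow{\;I\;} \Db(\mod\Lambda_1) \xrightarrow{\;\Psi\;} \Db(\mod\Lambda_2)
\]
with the following properties.
\begin{enumerate}
\item $\Psi$ is an equivalence, and $I$ is fully faithful and induces an equivalence of singularity categories.
\item $I$ identifies $\mod\Lambda$ with a Serre subcategory of $\mod\Lambda_1$, and $\Psi I$ identifies $\cF_\Lambda * \Sigma^{-1}\cT$ with a Serre subcategory of $\mod\Lambda_2$.
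\item Each $\Lambda_j$ has one more simple module than $\Lambda$, and is Gorenstein if $\Lambda$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
The dg algebra $A = \REnd_\Lambda(U)$ has amplitude at most $1$. Identify $\cD(\Lambda)$ with $\cD(A)$ by Remark \ref{rmk:Morita}, so that $U$ becomes $A$. We apply Setup \ref{set:mutate} with $m=1$ to two objects.

The first is $W_1 = \Lambda$. Here $\Hom^i(W_1,A) = H^i(U)$ vanishes for $i \neq -1,0$, and $\Hom^i(W_1,W_1)$ vanishes for $i \neq 0$. So the conditions of the setup hold. The second is $W_2 = U$, which is covered by Remark \ref{rmk:W=A}.

By Lemma \ref{lem:amplitude}, both dg algebras $A_{W_j}$ have cohomology only in degree $0$. Set $\Lambda_j = H^0A_{W_j}$. The dg algebra $B$ is the same for both choices, so we may define
\[
  I = J_{W_1}, \qquad \Psi = \Sigma \circ \Phi_{W_2} \circ \Phi_{W_1}^{-1}.
\]
Then $\Psi I \cong J_{W_2} \circ \Sigma$. We have $\cH_{W_1} = \mod\Lambda$ and $\cH_{W_2} = \Sigma\cF_\Lambda * \cT$.

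All the assertions now follow from Lemma \ref{lem:step}, together with the derived invariance of the number of simple modules.
\end{proof}

\begin{Theorem}
\label{thm:tilt}
In Setup \ref{set:sms}, assume that $\cC$ is $(-w)$-Calabi--Yau and that $\cS$ is a $w$-simple minded system. Then the conclusion of Theorem \ref{thm:B} holds for each $\cS' \subseteq \cS$.
\end{Theorem}

\begin{proof}
Identify $\cM$ with $\langle \cS \rangle$ by Theorem \ref{thm:sms}(iii). Then $\cT = \langle \cS' \rangle$ is a Serre subcategory of $\mod\Lambda$. Let $\cF_\Lambda$ be its torsion free class in $\mod\Lambda$, so that the class $\cF$ of Theorem \ref{thm:J} is $\cF_\Lambda \cap \cM$.

Lemma \ref{lem:two-term} gives derived equivalent Gorenstein algebras $\Lambda_1$ and $\Lambda_2$ with $e+w$ simple modules, and identifies their singularity categories with $\cC$. By part (ii) of that lemma, $\cS$ consists of simple $\Lambda_1$-modules. It remains to show that each $\ell \in L_{\cS'}(\cS)$ is the image of a simple object of the tilted heart $\cH = \cF_\Lambda * \Sigma^{-1}\cT$.

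Let $\cH' = \cF * \Sigma^{-1}\cT$, formed in $\Db(\mod\Lambda)$. It consists of the $M \in \cH$ with $H^0M \in \cM$, and we claim that it is closed under subobjects and quotients in $\cH$. A short exact sequence $M' \to M \to M''$ in $\cH$ gives an exact sequence
\[
  0 \to H^0M' \to H^0M \to H^0M'' \to H^1M'
\]
with $H^1M' \in \cT \subseteq \cM$. Since $\cM$ is a Serre subcategory, the claim follows.

Let $q : \Db(\mod\Lambda) \to \cC$ be the quotient functor. Each $M \in \cH'$ has a triangle $H^0M \to M \to \Sigma^{-1}H^1M$ with $H^0M \in \cF$ and $H^1M \in \cT$. By Theorem \ref{thm:J}, its image under $q$ is a short exact sequence in $\langle L_{\cS'}(\cS) \rangle$. As $q$ is faithful on $\cM$, it follows that $qM \neq 0$ when $M \neq 0$.

The object $\ell$ is simple in $\langle L_{\cS'}(\cS) \rangle$. By Theorem \ref{thm:J}(ii), it therefore lies in $\cF$ or in $\Sigma^{-1}\cT$. In either case $\ell \cong qM$ for some $M \in \cH'$.

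Suppose that $M$ is not simple in $\cH$. Then there is a short exact sequence $M' \to M \to M''$ in $\cH$ with non-zero end terms, and these lie in $\cH'$ by the claim. Its image under $q$ is a short exact sequence in $\langle L_{\cS'}(\cS) \rangle$ with middle term $\ell$ and non-zero end terms. This is a contradiction, so $M$ is simple.
\end{proof}

\section{Orbit categories}
\label{sec:orbit}

This section applies Theorem \ref{thm:main} to the trivial extensions in Theorem \ref{thm:Keller} and deduces Theorem \ref{thm:D}.

\begin{Theorem}
\label{thm:orbit}
Let $\Gamma$ be a finite dimensional algebra of finite global dimension with $n \geqslant 1$ simple modules. Let $Y$ be a bimodule complex with cohomology in degrees $-m-1,\ldots,-1$ such that $F = - \otimes^{\mathrm L}_\Gamma Y$ is an autoequivalence of $\Db(\mod\Gamma)$.

Then the triangulated hull of $\Db(\mod\Gamma)/F$ is equivalent to $\sCM\Lambda$ for a finite dimensional Gorenstein algebra $\Lambda$ with $n+m$ simple modules.
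\end{Theorem}

\begin{proof}
The functor $F$ lowers the top cohomological degree of every non-zero object. Since $\Gamma$ has finite global dimension, $\Hom(M,F^jN)$ and $\Hom(M,F^{-j}N) \cong \Hom(F^jM,N)$ vanish for $j \gg 0$. So Theorem \ref{thm:Keller} applies.

Take $Y$ cofibrant, and set $V = \Sigma^{-1}Y$ and $A = \Gamma \oplus V$. Then $A$ has amplitude at most $m$. The algebra $H^0A$ is a square zero extension of $\Gamma$, so it has the same $n$ simple modules. They lie in $\thick_A(\Gamma)$, whence $\thick_A(\Gamma) = \Dfd(A)$. The triangulated hull is therefore $\Dsg(A)$.

We show that $A$ is Gorenstein. The action of $A$ on $A^* = V^* \oplus \Gamma^*$ gives a morphism of dg $A$-modules
\[
  V^* \otimes_\Gamma A = V^* \oplus (V^* \otimes_\Gamma V) \longrightarrow V^* \oplus \Gamma^*.
\]
On the first summand it is the identity. On the second it is the counit
\[
  \RHom_\Gamma(V,\Gamma^*) \otimes^{\mathrm L}_\Gamma V \to \Gamma^*,
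\]
which is invertible because $- \otimes^{\mathrm L}_\Gamma V$ is an equivalence. So $A^* \cong V^* \otimes^{\mathrm L}_\Gamma A$.

The complex $V^* = \RHom_\Gamma(V,\Gamma^*)$ is the image of the generator $\Gamma^*$ under an autoequivalence of $\Db(\mod\Gamma)$. Hence $\thick(V^*) = \thick(\Gamma)$, and inducing to $A$ gives $\thick(A^*) = \per A$. Now apply Theorems \ref{thm:main} and \ref{thm:Buchweitz}.
\end{proof}

\begin{Remark}
\label{rmk:D}
If $c \leqslant -1$, take $Y = \Sigma^{-c}\Gamma^*$, which has cohomology in degree $c$.

If $c > \operatorname{gl.dim}\Gamma$, use the inverse functor $\nu^{-1}\Sigma^c$, which has the same orbit category. It is given by $Y = \Sigma^c\RHom_\Gamma(\Gamma^*,\Gamma)$, which has cohomology in degrees $-c,\ldots,-1$.

In both cases Theorem \ref{thm:orbit} applies with $m = |c|-1$. This proves Theorem \ref{thm:D}.
\end{Remark}

\section{Examples}
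\label{sec:examples}

This section illustrates Theorem \ref{thm:sms}.

\begin{Example}[The case $w=2$]
Let $A$ be $2$-self-injective with $H^0A$ basic of dimension $r$. Then $A \cong \Sigma A^*$, so $H^{-1}A$ also has dimension $r$. Only one mutation is needed, and $\Lambda = \End(T \oplus P)$.

By the proof of Lemma \ref{lem:amplitude}, the spaces $\End(P)$, $\Hom(P,T)$, and $\Hom(T,P)$ have dimensions $1$, $r$, and $r$. The sequence \eqref{equ:TT} extends to an exact sequence
\[
  0 \to H^{-1}A \to (H^{-1}A)^r \to \End(T) \to H^0A \to 0,
\]
so $\End(T)$ has dimension $r^2$. Hence $\Lambda$ has dimension $(r+1)^2$ and self-injective dimension at most $1$.

For $r=1$ we get the self-injective Nakayama algebra with two simple modules and radical square zero.

Over an algebraically closed field of characteristic zero, consider the $2$-simple minded system in the $(-2)$-cluster category of type $A_3$ given in \cite[sec.\ 7]{J}. Its extension closure is the module category of a basic algebra of dimension $5$. So it consists of three of the four simple modules over a Gorenstein algebra of dimension $36$.
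\end{Example}

\begin{Example}[Arbitrary module categories]
Let $\Gamma$ be any non-zero finite dimensional algebra, possibly of infinite global dimension, and let $w \geqslant 2$. The trivial extension $A = \Gamma \oplus \Sigma^{w-1}\Gamma^*$ is $w$-self-injective with $H^0A = \Gamma$. So $\mod\Gamma$ is a Serre subcategory of $\mod\Lambda$ for a Gorenstein algebra $\Lambda$ with $w-1$ more simple modules. It consists of Cohen--Macaulay modules and embeds fully faithfully in $\sCM\Lambda$.
\end{Example}

\begin{Example}[Compact Lie groups]
Let $K$ be a connected compact Lie group of dimension $d \geqslant 1$, and let $A = C_*(K;k)$ with the Pontryagin product. Its homology is a finite dimensional graded Hopf algebra, hence a Frobenius algebra, with socle in homological degree $d$. So $H^*(A^*)$ is free of rank one over $H^*A$, and $A \cong \Sigma^dA^*$.

Thus $A$ is $(d+1)$-self-injective with $H^0A = k$. In every characteristic, $\Dsg(A)$ is the stable category of Cohen--Macaulay modules over a finite dimensional Gorenstein algebra with $d+1$ simple modules. The trivial representation of $K$ is one of these simple modules.
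\end{Example}

\end{document}
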